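\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\mathrm d}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\N}{\mathcal N}
\DeclareMathOperator{\Div}{div}

\title{Sharp bounds on the Froude number\\ for solitary water waves with vorticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how fast a two-dimensional solitary water wave can travel on a shear flow, assuming that the horizontal velocity of the fluid stays below the wave speed. Let $\Lambda\ge1$ be the relative speed of the shear flow at the surface divided by its smallest relative speed. We show that the Froude numbers of waves of elevation with a given $\Lambda$ are exactly the numbers $F>1$ with $1-1/F^2<\Lambda^2/2$. Thus $F<\sqrt2$ whenever the vorticity is nonpositive, while no bound on $F$ holds uniformly over all shear flows. We also prove an explicit bound on $F$ for every individual shear flow, with no restriction on the vorticity, and show that its leading constant is optimal.
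\end{abstract}

\section{Introduction}\label{sec:intro}

\subsection{Statement of the main results}

Consider a gravity wave without surface tension which travels at speed $c$ over a flat bed. In a frame moving with the wave, the fluid occupies the region
\[
D=\{(x,y): -d<y<\eta(x)\},
\]
its velocity $(u,v)$ and pressure $P$ solve the steady incompressible Euler equations, and $P=0$ on the free surface $y=\eta(x)$. The wave is \emph{solitary} if $\eta\to0$, $v\to0$ and $u\to U(y)$ as $x\to\pm\infty$, uniformly in $y$. It is \emph{trivial} if it coincides with the shear flow $U$, and it is a \emph{wave of elevation} if $\eta\ge0$ and $\eta\not\equiv0$. Throughout the paper we assume that
\begin{equation}\label{eqn:hyp}
\sup u<c,\qquad u,v,P\in W^{1,r}_\loc(\overline D),\qquad \eta\in C^{1+\alpha}(\R),\qquad U\in W^{1,r}(-d,0),
\end{equation}
where $0<\alpha<1$ and $r=2/(1-\alpha)$. This is the setting of Wheeler \cite{W15}, and as in that paper the Froude number $F$ is defined by
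\begin{equation}\label{eqn:F}
\frac1{F^2}=g\int_{-d}^0\frac{\dd y}{(c-U(y))^2}.
\end{equation}
Writing $V_0=\min(c-U)>0$, we measure the strength of the shear by the dimensionless numbers
\begin{equation}\label{eqn:params}
\Lambda=\frac{c-U(0)}{V_0},\qquad
M=\frac1d\int_{-d}^0\frac{(c-U(y))^2}{V_0^2}\,\dd y,\qquad
K=\frac{\max(c-U)}{V_0}.
\end{equation}
They satisfy $1\le\Lambda\le K$ and $1\le M\le K^2$.

Wheeler proved that waves of elevation have $F>1$, and that they have $F<(1-\frac34\Lambda^2)^{-1/2}$ provided $\Lambda<2/\sqrt3$. Our first two theorems give the optimal form of this upper bound.

\begin{theorem}\label{thm:Lambda}
Every nontrivial solitary wave satisfying \eqref{eqn:hyp} has
\begin{equation}\label{eqn:main}
1-\frac1{F^2}<\frac{\Lambda^2}2.
\end{equation}
In particular, if $\Lambda<\sqrt2$ then $F<(1-\frac12\Lambda^2)^{-1/2}$.
\end{theorem}

\begin{theorem}\label{thm:Lambda-sharp}
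Let $\Lambda\ge1$ and $F>1$ be any numbers satisfying \eqref{eqn:main}. Then there is a solitary wave of elevation on a smooth shear flow which satisfies \eqref{eqn:hyp} and has exactly these values of $\Lambda$ and $F$.
\end{theorem}

Together with the lower bound $F>1$, these theorems determine the set of pairs $(\Lambda,F)$ attained by waves of elevation. If the vorticity $\omega=v_x-u_y$ is nonpositive then $\Lambda=1$, and we obtain $F<\sqrt2$ in place of $F<2$. On the other hand, for each $\Lambda\ge\sqrt2$ there are waves with arbitrarily large Froude number. A bound valid for all shear flows must therefore involve more than $\Lambda$. The next two theorems provide one.

\begin{theorem}\label{thm:general}
Every nontrivial solitary wave satisfying \eqref{eqn:hyp} has
\begin{equation}\label{eqn:general}
\frac{V_0^2}{gd}<8M-4
\qquad\text{and}\qquad
F^2<4M(2M-1).
\end{equation}
In particular, $F<2\sqrt2\,M\le2\sqrt2\,K^2$.
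\end{theorem}

\begin{theorem}\label{thm:general-sharp}
Let $C<2\sqrt2$. For every sufficiently large $K$ there is a solitary wave of elevation on a smooth shear flow which satisfies \eqref{eqn:hyp}, has nonnegative vorticity and this value of $K$, and has $F>CK^2$.
\end{theorem}

Thus the supremum of $F$ over all nontrivial waves with a given $K$ is asymptotic to $2\sqrt2\,K^2$ as $K\to\infty$. In Theorems~\ref{thm:Lambda-sharp} and \ref{thm:general-sharp} we are free to choose the shear flow. We do not determine the largest Froude number on a prescribed shear flow, a problem which is open even for irrotational waves.

\subsection{Historical discussion}

\paragraph{Irrotational waves.}
When $U\equiv0$, \eqref{eqn:F} gives $F=c/\sqrt{gd}$. The bounds $1<F<\sqrt2$ go back to Starr \cite{Starr}; see also Keady and Pritchard \cite{KP}, Amick and Toland \cite{AT}, and McLeod \cite{McLeod}. The upper bound comes from combining Bernoulli's law with the inequality $F^2<1+\max\eta/d$. Lokharu and Weber \cite{LW} recently lowered it to $F<1.3451$, and the largest value found numerically is about $1.294$ \cite{LHF}. For irrotational waves Theorem~\ref{thm:Lambda} reduces to Starr's bound, and so it does not improve on \cite{LW}. Theorem~\ref{thm:Lambda-sharp} shows, however, that Starr's constant is the exact one in the larger class $\Lambda=1$.

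\paragraph{Waves with vorticity.}
The lower bound is well understood. Kozlov, Lokharu and Wheeler \cite{KLW} showed that all nontrivial classical solitary waves with $u<c$ have $F>1$, without assuming that they are waves of elevation. Lower bounds in more general settings appear in \cite{HW,CWZ}.

Besides \cite{W15}, we know of two kinds of upper bound. Those of the first kind involve the wave as well as the shear flow: they depend on the amplitude \cite{W13,KKL}, or on the smallest value of $c-u$ beneath the crest \cite{CWW}. With a bound of the latter type, Chen, Walsh and Wheeler \cite{CWW} proved that for every smooth shear profile the global curve of solitary waves approaches stagnation. Their argument leaves open whether $F$ stays bounded along the curve. Bounds of the second kind, due to Kozlov, Kuznetsov and Lokharu \cite{KKL} and to Lokharu \cite{Lokharu}, restrict the Bernoulli constant. They apply when $c-U$ attains its minimum only on the surface or only on the bed, with nonzero vorticity there. For large adverse constant vorticity they give $F\lesssim\sqrt2$ \cite{Lokharu}, which is much stronger than \eqref{eqn:general} for those flows. They give nothing when the minimum is interior or degenerate.

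To our knowledge, Theorem~\ref{thm:general} is the first bound on $F$ in terms of the shear flow alone which holds for all shear flows, and Theorem~\ref{thm:Lambda-sharp} gives the first waves with $\sup u<c$ and arbitrarily large $F$.

\subsection{Method of proof and further consequences}

\paragraph{Upper bounds.}
Both upper bounds come from the conservation of flow force. For Theorem~\ref{thm:Lambda} we evaluate the flow force beneath the crest, as Keady and Pritchard \cite{KP} did for irrotational waves. The resulting identity with vorticity is in \cite[Section~4]{CWW}. What we add is that no particle beneath the crest moves faster, relative to the wave, than it does at infinity. This follows from a maximum principle for the dynamic pressure $P+gy$, which holds for any vorticity because the dynamic pressure is conjugate to the angle of the flow. The elliptic equation for this angle was exploited by Hamel and Nadirashvili \cite{HN}, and the irrotational case of the maximum principle is in \cite{Genoud}.

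For Theorem~\ref{thm:general} we evaluate the flow force along a curve orthogonal to the streamlines, ending at a point of the surface where $2g\eta=V_0^2$. The use of flow force as a function on the fluid domain, whose surface values are quadratic in $\eta$, follows \cite{KLW,Lokharu}. The advantage of our choice of curve is that the integrand along it is positive however steep the wave is.

\paragraph{Sharpness.}
Our examples consist of a slow layer lying beneath a fast jet. The following heuristic, which is not used in the proofs, explains why. A thin jet with large momentum flux $J$ bends only slightly under a pressure difference. If it lies on a layer of depth $d$ and speed $V_0$, one expects long waves governed by
\[
J\eta_{xx}=\frac{V_0^2}2\Big(1-\frac{d^2}{(d+\eta)^2}\Big)-g\eta .
\]
This equation has a solitary wave with $g(d+\max\eta)=V_0^2$ for every $g<V_0^2/d$, which is the case of equality in Starr's inequality. Instead of justifying the approximation, we take the global curve of \cite{CWW} and prove by a priori estimates that it cannot approach stagnation before $F$ has become as large as we claim.

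\paragraph{Consequences.}
We obtain the optimal bound on the amplitude in terms of $\Lambda$. We also find that the Froude number and the amplitude are bounded along the continua of \cite{W13,CWW} for every shear profile.

\subsection{Outline}
Section~\ref{sec:prelim} fixes notation and records the flow force identity. Section~\ref{sec:sym} treats the dynamic pressure, elevation and symmetry. Theorems~\ref{thm:Lambda} and \ref{thm:general} are proved in Section~\ref{sec:upper}, and Theorems~\ref{thm:Lambda-sharp} and \ref{thm:general-sharp} in Section~\ref{sec:sharp}. Section~\ref{sec:cons} gives the consequences just mentioned, and Section~\ref{sec:const} concerns constant vorticity.

\section{Preliminaries}\label{sec:prelim}

Set $w=(w_1,w_2)=(c-u,-v)$, and let $Q=P+gy$ be the dynamic pressure. The water wave problem reads
\begin{equation}\label{eqn:euler}
\begin{gathered}
(w\cdot\nabla)w=-\nabla Q,\qquad \Div w=0\qquad\text{in }D,\\
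w_2=0\quad\text{on }y=-d,\qquad\quad w_2=\eta_xw_1,\quad Q=g\eta\quad\text{on }y=\eta(x).
\end{gathered}
\end{equation}
Since $\inf w_1>0$, we can write $w=s(\cos\theta,\sin\theta)$ with $s>0$ and $|\theta|<\pi/2$. Using $s^2\nabla\theta=w_1\nabla w_2-w_2\nabla w_1$ and \eqref{eqn:euler}, we find
\begin{equation}\label{eqn:CR}
Q_x=s^2\theta_y,\qquad Q_y=-s^2\theta_x .
\end{equation}

We next recall the standard change of variables; see \cite[Section~2]{W15} and \cite{CS} for its validity under \eqref{eqn:hyp}. Let $p$ be the stream function with $p_y=w_1$ and $p_x=-w_2$, normalized so that $p=0$ on the bed. It equals a constant $m>0$ on the surface. With $q=x$, the height $h(q,p)=y+d$ is a $C^{1+\alpha}_\loc$ function on the closure of the strip $\Omega=\R\times(0,m)$, and
\[
h_p=\frac1{s\cos\theta},\qquad h_q=\tan\theta,\qquad \eta(q)=h(q,m)-d.
\]
Let $H(p)$ be the height function of the shear flow, and let $V(p)=1/H_p(p)$ be the value of $c-U$ on the streamline $p$. As $q\to\pm\infty$ we have $h_p\to H_p$ and $h_q\to0$ uniformly. Hence $\nabla h$ is bounded and $h_p$ is bounded away from zero. In this notation
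\begin{equation}\label{eqn:ints}
d=\int_0^m\frac{\dd p}V,\qquad \frac1{F^2}=g\int_0^m\frac{\dd p}{V^3},\qquad J:=\int_0^mV\,\dd p=MdV_0^2 .
\end{equation}
Any smooth positive function $V$ on an interval $[0,m]$ arises in this way from a smooth shear flow. The vorticity is $\omega=\Delta p=V(p)V'(p)$, and Bernoulli's law is
\begin{equation}\label{eqn:bern}
2Q+s^2=V(p)^2 .
\end{equation}
In particular $Q$ and $\theta$ tend to $0$ uniformly as $x\to\pm\infty$. We write $a=\sup\eta$ for the amplitude. Since $s>0$ on the surface,
\begin{equation}\label{eqn:crest}
2ga<V(m)^2=\Lambda^2V_0^2 .
\end{equation}
Finally, with $L(\xi)=(1+\xi_1^2)/(2\xi_2)$, the height function satisfies
\begin{equation}\label{eqn:weak}
\iint_\Omega\Big(DL(\nabla h)\cdot\nabla\phi+\tfrac12V^2\phi_p\Big)\,\dd q\,\dd p=g\int_\R\big((h-H)\phi\big)(q,m)\,\dd q
\end{equation}
for all $\phi\in W^{1,2}(\Omega)$ with bounded support which vanish on $p=0$.

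\begin{lemma}[Flow force]\label{lem:force}
If $\Gamma$ is a $C^1$ curve in $\overline D$ from the bed to the point $(x,\eta(x))$, then
\begin{equation}\label{eqn:force}
\int_\Gamma\big(Q\,\dd y+s\cos\theta\,\dd p\big)=J+\frac g2\eta(x)^2 .
\end{equation}
\end{lemma}

\begin{proof}
The integrand equals $(Q+w_1^2)\,\dd y-w_1w_2\,\dd x$. This form is continuous on $\overline D$, and it is closed because $(Q+w_1^2)_x+(w_1w_2)_y=0$. It therefore has a potential $S\in C^1(\overline D)$. The form vanishes along the bed, so we may take $S=0$ there. Along the surface it equals $g\eta\,\dd\eta$, so $S(x,\eta(x))-\frac g2\eta(x)^2$ is constant. Integrating over a vertical segment and letting $x\to\infty$ shows that the constant is $J$.
\end{proof}

A \emph{normal curve} is a $C^1$ curve from the bed to the surface which is orthogonal to the streamlines. Such curves are the graphs of solutions of $\dd q/\dd p=-h_qh_p/(1+h_q^2)$ on $[0,m]$. The right side is bounded and continuous, so by Peano's theorem there is a normal curve through every point of $\overline D$. Along it,
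\begin{equation}\label{eqn:normal}
\dd y=\frac{\cos\theta}s\,\dd p .
\end{equation}

\section{Pressure, elevation, and symmetry}\label{sec:sym}

\begin{lemma}\label{lem:Q}
Any solitary wave satisfying \eqref{eqn:hyp} has $g\inf\eta\le Q\le g\sup\eta$ in $D$.
\end{lemma}

\begin{proof}
Let $k>g\sup\eta\ge0$ and $\zeta=(Q-k)_+$. Then $\zeta$ has bounded support and vanishes near the surface. By \eqref{eqn:CR},
\[
\iint_Ds^{-2}|\nabla\zeta|^2\,\dd x\,\dd y=\iint_D(\theta_y\zeta_x-\theta_x\zeta_y)\,\dd x\,\dd y=0,
\]
where the last integral vanishes because $\theta=0$ on the bed. Hence $\zeta=0$. The lower bound is proved in the same way.
\end{proof}

For classical solutions, the statements about $\eta$ and $h$ in the next two lemmas are due to Wheeler \cite{W13} and Hur \cite{Hur}; see also \cite{CrS,AW}. We include proofs so as to assume only \eqref{eqn:hyp}.

If $h$ and $\tilde h$ both satisfy \eqref{eqn:weak}, then $z=\tilde h-h$ satisfies
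\begin{equation}\label{eqn:diff}
\iint_\Omega A\nabla z\cdot\nabla\phi\,\dd q\,\dd p=g\int_\R(z\phi)(q,m)\,\dd q,
\qquad A=\int_0^1D^2L(\nabla h+t\nabla z)\,\dd t .
\end{equation}
The matrix $D^2L(\xi)$ has positive trace and determinant $\xi_2^{-4}$ for $\xi_2>0$, so $A$ is symmetric, bounded and uniformly positive definite. Suppose that $z\ge0$ in $\Omega$, or in a half-strip $q>\lambda$. Then its even extension across $p=m$ is a weak supersolution of a uniformly elliptic equation in divergence form. By the strong maximum principle \cite[Theorem~8.19]{GT}, either $z\equiv0$ in that region or $z>0$ there for $0<p\le m$.

\begin{lemma}[Elevation]\label{lem:elev}
A nontrivial solitary wave satisfying \eqref{eqn:hyp} with $F>1$ has
\[
\eta>0,\qquad 0\le Q\le ga,\qquad s\le V,\qquad h_p\ge H_p .
\]
\end{lemma}

\begin{proof}
Let $\eta_0=\inf\eta\le0$. By \eqref{eqn:bern}, Lemma~\ref{lem:Q} and convexity,
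\[
h_p\ge\frac1s\ge\frac1{\sqrt{V^2-2g\eta_0}}\ge\frac1V+\frac{g\eta_0}{V^3}.
\]
Integrating in $p$ gives $\eta\ge\eta_0/F^2$ everywhere, so $\eta_0\ge\eta_0/F^2$ and therefore $\eta_0=0$. This proves the last three inequalities. Now $z=h-H$ is nonnegative and not identically zero, and $H$ satisfies \eqref{eqn:weak}. Hence $\eta=z(\,\cdot\,,m)>0$.
\end{proof}

\begin{lemma}[Symmetry]\label{lem:sym}
In the setting of Lemma~\ref{lem:elev}, after a translation, $h$ is even in $q$ and $h_q\le0$ for $q\ge0$.
\end{lemma}

\begin{proof}
We use moving planes, in the spirit of \cite{BN}. Let $z^\lambda(q,p)=h(2\lambda-q,p)-h(q,p)$ for $q\ge\lambda$. It satisfies \eqref{eqn:diff}, with ellipticity constants independent of $\lambda$. Fix $\kappa\in(F^{-2},1)$, and call $q$ \emph{far} if $|q|\ge R$ and $|2\lambda-q|\ge R$. Since $D^2L(0,H_p)=\operatorname{diag}(V,V^3)$, we can choose $R$, independently of $\lambda$, so that $\kappa A\xi\cdot\xi\ge F^{-2}V^3\xi_2^2$ for far $q$. For such $q$, and $\phi$ vanishing on $p=0$, the Cauchy--Schwarz inequality gives
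\begin{equation}\label{eqn:far}
g\phi(q,m)^2\le\frac1{F^2}\int_0^mV^3\phi_p^2\,\dd p\le\kappa\int_0^mA\nabla\phi\cdot\nabla\phi\,\dd p .
\end{equation}
If $\phi$ also vanishes on $q=\lambda$, then with norms in $L^2((\lambda,\lambda+\varepsilon)\times(0,m))$ we have
\[
\int_\lambda^{\lambda+\varepsilon}\phi(q,m)^2\,\dd q\le2\|\phi\|\|\phi_p\|\le2\varepsilon\|\phi_q\|\|\phi_p\|.
\]
So we can fix $\varepsilon>0$, independent of $\lambda$, such that
\begin{equation}\label{eqn:narrow}
g\int_\lambda^{\lambda+\varepsilon}\phi(q,m)^2\,\dd q\le\kappa\int_\lambda^{\lambda+\varepsilon}\!\int_0^mA\nabla\phi\cdot\nabla\phi\,\dd p\,\dd q .
\end{equation}

We claim that $z^\lambda\ge0$ provided every $q\ge\lambda+\varepsilon$ with $z^\lambda(q,m)<0$ is far. Let $z_-=\max(-z^\lambda,0)$, extended by zero to $q<\lambda$. Let $\chi(q)$ be a cutoff which equals $1$ for $q\le T$ and $0$ for $q\ge T+1$, with $|\chi'|\le2$. Testing \eqref{eqn:diff} with $\chi^2z_-$ and setting $\phi=\chi z_-$ gives
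\[
\iint A\nabla\phi\cdot\nabla\phi=g\int\phi(q,m)^2\,\dd q+\iint z_-^2A\nabla\chi\cdot\nabla\chi .
\]
By \eqref{eqn:far} and \eqref{eqn:narrow}, the first term on the right is at most $\kappa$ times the left side. The second tends to zero as $T\to\infty$, because $z^\lambda\to0$ as $q\to\infty$. Hence $z_-=0$, proving the claim.

Since $\min_{[-R,R]}\eta>0$ and $\eta\to0$ at infinity, the claim applies for all large $\lambda$. Let $\lambda_0$ be the infimum of the numbers $\lambda$ such that $z^{\lambda'}\ge0$ for all $\lambda'\ge\lambda$. It is finite because $\eta$ is not monotone, and $z^{\lambda_0}\ge0$ by continuity. Suppose that $z^{\lambda_0}\not\equiv0$. Then $z^{\lambda_0}(q,m)>0$ for $q>\lambda_0$. For $\lambda$ near $\lambda_0$ the points which are not far lie in a fixed bounded interval, so by continuity $z^\lambda(q,m)>0$ at all such points with $q\ge\lambda_0+\varepsilon/2$. The claim then applies for all $\lambda$ near $\lambda_0$, contradicting the definition of $\lambda_0$. So $h$ is symmetric about $q=\lambda_0$. For $\lambda\ge\lambda_0$, the inequality $z^\lambda\ge0$ gives $h_q(\lambda,\cdot\,)\le0$.
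\end{proof}

From now on, nontrivial waves with $F>1$ are translated in this way. Then $\eta(0)=a$, and $\theta=0$ on the \emph{crest line} $x=0$, which is thus a normal curve with $\dd y=\dd p/s$.

\section{Upper bounds}\label{sec:upper}

\begin{lemma}\label{lem:crest}
A nontrivial solitary wave satisfying \eqref{eqn:hyp} with $F>1$ has
\begin{equation}\label{eqn:crestid}
ga^2=\int_0^m\frac{(V-s)^2}{s}\bigg|_{q=0}\dd p,
\end{equation}
and
\begin{equation}\label{eqn:starr}
1-\frac1{F^2}\le\frac{ga}{V_0^2},\qquad V_0^2\le g(d+a).
\end{equation}
\end{lemma}

\begin{proof}
All integrals are taken over the crest line. By \eqref{eqn:bern} we have $Q/s+s-V=(V-s)^2/(2s)$, so \eqref{eqn:crestid} is Lemma~\ref{lem:force}. Also
\[
a=\int_0^m\Big(\frac1s-\frac1V\Big)\dd p=\int_0^m\frac{V-s}{Vs}\,\dd p .
\]
The Cauchy--Schwarz inequality and \eqref{eqn:crestid} give $a^2\le ga^2\int_0^mV^{-2}s^{-1}\,\dd p$. Since $a>0$,
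\[
1\le g\int_0^m\frac{\dd p}{V^2s}=\frac1{F^2}+g\int_0^m\frac1{V^2}\Big(\frac1s-\frac1V\Big)\dd p .
\]
The first integral is at most $(d+a)/V_0^2$. The second is at most $a/V_0^2$, because $s\le V$ by Lemma~\ref{lem:elev}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Lambda}]
There is nothing to prove if $F\le1$. If $F>1$, combine the first inequality in \eqref{eqn:starr} with \eqref{eqn:crest}.
\end{proof}

\begin{lemma}\label{lem:quad}
Any solitary wave satisfying \eqref{eqn:hyp} has, for every $x$,
\[
J+\frac g2\eta(x)^2>\frac{V_0^2}2\big(d+\eta(x)\big).
\]
\end{lemma}

\begin{proof}
Let $\N$ be a normal curve ending at $(x,\eta(x))$. By \eqref{eqn:normal}, $y$ increases along $\N$ and $s\cos\theta\,\dd p=s^2\,\dd y$. Lemma~\ref{lem:force} and \eqref{eqn:bern} give
\[
J+\frac g2\eta(x)^2=\int_\N(Q+s^2)\,\dd y=\frac12\int_\N(V^2+s^2)\,\dd y>\frac{V_0^2}2\big(d+\eta(x)\big).\qedhere
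\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Suppose first that $2ga\ge V_0^2$. Then there is an $x$ with $2g\eta(x)=V_0^2$, and Lemma~\ref{lem:quad} gives
\[
MdV_0^2=J>\frac{V_0^2d}2+\frac{V_0^4}{8g}.
\]
This is the first inequality in \eqref{eqn:general}. If instead $2ga<V_0^2$, then $F^2<2$, either because $F\le1$ or by \eqref{eqn:starr}. Since $V_0^2/(gd)\le F^2$ by \eqref{eqn:F}, and $8M-4\ge4$, the first inequality holds again. Finally, the Cauchy--Schwarz inequality gives
\[
d^2\le\int_{-d}^0(c-U)^2\,\dd y\int_{-d}^0\frac{\dd y}{(c-U)^2}=\frac{MdV_0^2}{gF^2}.
\]
Hence $F^2\le MV_0^2/(gd)<M(8M-4)$.
\end{proof}

\section{Sharpness}\label{sec:sharp}

\subsection{Waves near stagnation}

We use the following existence theorem, which is the constant density case of \cite[Theorem~1.1]{CWW} and builds on \cite{W13}. In \cite{CWW} gravity is fixed and $c-U$ is a variable multiple of a fixed profile. Rescaling the relative velocity and the pressure, we may instead fix the profile and let $g$ vary. This changes none of $F$, $\Lambda$, $M$, $K$, or the shape of the wave.

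\begin{theorem}[Chen, Walsh and Wheeler]\label{thm:CWW}
Let $V$ be a smooth positive function on $[0,m]$. There is a curve $\mathcal C$, parametrized by $t\in(0,\infty)$, of solitary waves of elevation with profile $V$ and gravity $g(t)$. These waves satisfy \eqref{eqn:hyp}, and have $w\in C^2(\overline D)$ and $F>1$. The functions $F(t)$ and $a(t)$ are continuous. As $t\to0$ we have $F\to1$ and $a\to0$, and as $t\to\infty$ we have $\inf_Dw_1\to0$.
\end{theorem}

Throughout this section we consider waves on such a curve. By Theorem~\ref{thm:general}, $g$ is bounded away from zero on $\mathcal C$, and so $a$ is bounded on $\mathcal C$ by \eqref{eqn:crest}. By \eqref{eqn:CR},
\begin{equation}\label{eqn:elliptic}
\Div(s^2\nabla\theta)=0,\qquad \Div(s^{-2}\nabla Q)=0 .
\end{equation}
Let $Q_b=Q(0,-d)$. By Lemma~\ref{lem:sym}, $\theta\le0$ for $x\ge0$, and $\theta$ vanishes on the crest line and on the bed. Hence $\theta_x\le0$ on the crest line and $\theta_y\le0$ on the right half of the bed. By \eqref{eqn:CR} and symmetry,
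\begin{equation}\label{eqn:Qb}
Q\ge Q_b\ \text{ on the crest line},\qquad Q\le Q_b\ \text{ on the bed}.
\end{equation}
Let $\theta_{\max}$ denote the maximum of $|\theta|$ on the surface.

\begin{lemma}\label{lem:alt}
Suppose that $V(0)=V_0$. Then there is a sequence of waves in $\mathcal C$ along which one of the following holds:
\begin{enumerate}
\item[\rm(i)] $2ga\to V(m)^2$;
\item[\rm(ii)] $\theta_{\max}\to\pi/2$;
\item[\rm(iii)] $\liminf\,(d+a)\ge\int_0^m(V^2-V_0^2)^{-1/2}\,\dd p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $k>0$ with $(VV')'\le k^2$ on $[0,m]$. Differentiating $\Delta p=VV'$ in $y$ gives $\Delta w_1\le k^2w_1$. By the maximum principle for $\Delta-k^2$,
\[
w_1\ge e^{-k(y+d)}\min\Big(V_0,\ \inf_{\partial D}w_1\Big).
\]
Since $a$ is bounded on $\mathcal C$, it follows that $\inf_{\partial D}w_1\to0$ as $t\to\infty$. On the surface $w_1^2\ge(V(m)^2-2ga)\cos^2\theta_{\max}$, and on the bed $w_1^2\ge V_0^2-2Q_b$. So along some sequence either (i) holds, or (ii) holds, or $2Q_b\to V_0^2$. By \eqref{eqn:Qb} we have $d+a\ge\int_0^m(V^2-2Q_b)^{-1/2}\,\dd p$, so in the last case (iii) follows from Fatou's lemma.
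\end{proof}

The next lemma limits how much the pressure can rise across a layer of positive vorticity. Maximum principles for the pressure plus a multiple of the stream function were used by Varvaruca \cite{Varvaruca}.

\begin{lemma}\label{lem:barrier}
Suppose that $VV'\ge2B>0$ on $[p_0,p_1]$ and that $B(p_1-p_0)\ge ga$. Then
\[
Q\le\sup_{p=p_0}Q+B(p-p_0)\qquad\text{for }p_0\le p\le p_1 .
\]
\end{lemma}

\begin{proof}
Let $z=Q-B(p-p_0)$. Using \eqref{eqn:elliptic} together with $|\nabla p|=s$, $\Delta p=VV'$ and $\nabla(s^2)=2VV'\nabla p-2\nabla Q$, we compute
\[
\Div(s^{-2}\nabla z)+2Bs^{-4}\nabla p\cdot\nabla z=Bs^{-2}(VV'-2B)\ge0 .
\]
We have $z\le0$ on $p=p_1$, since $Q\le ga$, and $\limsup z\le0$ as $x\to\pm\infty$. As $Q\ge0$, the maximum principle gives $z\le\sup_{p=p_0}Q$.
\end{proof}

The last lemma of this subsection controls the slope of the surface in the presence of a jet.

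\begin{lemma}\label{lem:angle}
Suppose that $V$ equals a constant $V_1$ on $[p_1,p_2]$, that $V'\le0$ on $[p_1,m]$, and that $4ga\le V_1^2$. Let $p_*=(p_1+p_2)/2$, and let $\theta_*$ be the maximum of $|\theta|$ on the streamline $p=p_*$. Then
\begin{equation}\label{eqn:angle1}
\theta_{\max}\le\theta_*+\Big(1-\frac{2ga}{V(m)^2}\Big)^{-3/2}g\int_{p_*}^m\frac{\dd p}{V^3}.
\end{equation}
Moreover, there is a normal curve $\N$, meeting the surface at a height $\eta_\N$, such that
\begin{equation}\label{eqn:angle2}
V_1(p_2-p_1)\Big(1-\cos\theta_*-\frac{2ga}{V_1^2}\Big)\le\int_\N Q\,\dd y-\frac g2\eta_\N^2 .
\end{equation}
\end{lemma}

\begin{proof}
Fix $B>g(1-2ga/V(m)^2)^{-3/2}$ and set $z=\theta-B\int_{p_*}^pV^{-3}$. By \eqref{eqn:CR} we have $\nabla Q\cdot\nabla p=-s^2w\cdot\nabla\theta$, and $w\cdot\nabla\theta=w\cdot\nabla z$. Computing as in the previous proof,
\[
\Div(s^2\nabla z)+2Bs^2V^{-3}\,w\cdot\nabla z=-6Bs^2V^{-4}V'Q\ge0\qquad\text{for }p_*<p<m .
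\]
On $p=p_*$ we have $z\le\theta_*$, and $\limsup z\le0$ as $x\to\pm\infty$. So if $\sup z>\theta_*$, the supremum is attained at a point of the surface, where the outward normal derivative $\partial_nz$ must be nonnegative. But differentiating $Q=gy$ along the surface and using \eqref{eqn:CR} gives $s^2\partial_n\theta=g\sin\theta$. Since $s^2\ge V(m)^2-2ga$ there,
\[
s^2\partial_nz=g\sin\theta-B\,\frac{s^3}{V(m)^3}<0,
\]
a contradiction. Hence $z\le\theta_*$. As $\theta$ is odd in $x$, letting $B$ decrease proves \eqref{eqn:angle1}.

In the layer $p_1<p<p_2$ the flow is irrotational, so $w=\nabla\varphi$ there. Along each streamline $\varphi$ increases from $-\infty$ to $\infty$. Thus $\varphi+ip$ maps the layer conformally onto $\R\times(p_1,p_2)$, and $\log s-i\theta$ is a holomorphic function of $\varphi+ip$. Since $V_1^2-2ga\le s^2\le V_1^2$ and $4ga\le V_1^2$, the harmonic function $\log s$ takes values in an interval of length $\epsilon=2ga/V_1^2$. The interior gradient estimate and the Cauchy--Riemann equations give
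\[
|\partial_p\theta(\varphi,p)|\le\frac{\epsilon}{\min(p-p_1,\,p_2-p)} .
\]
Integrating twice, we obtain for every $\varphi$
\[
\int_{p_1}^{p_2}|\theta(\varphi,p)-\theta(\varphi,p_*)|\,\dd p\le\epsilon(p_2-p_1).
\]
Let $\N$ be the normal curve through a point of the streamline $p=p_*$ where $|\theta|=\theta_*$. Inside the layer, $\varphi$ is constant on $\N$. By Lemma~\ref{lem:force} and $s\le V$,
\[
\int_\N Q\,\dd y-\frac g2\eta_\N^2=\int_\N(V-s\cos\theta)\,\dd p\ge V_1\int_{p_1}^{p_2}(1-\cos\theta)\,\dd p\ge V_1(p_2-p_1)(1-\cos\theta_*-\epsilon).\qedhere
\]
\end{proof}

\subsection{A jet beneath a thin surface layer}

\begin{proof}[Proof of Theorem~\ref{thm:Lambda-sharp}]
Let $\Lambda\ge1$ and $F_0>1$ be the prescribed values, and fix $\mu$ with $1-F_0^{-2}<\mu<\Lambda^2/2$. For large $N$, set $m=3N+1/N$ and choose a smooth function $V$ on $[0,m]$, nondecreasing on $[0,2N]$ and nonincreasing on $[2N,m]$, such that
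\begin{equation}\label{eqn:profile1}
\begin{aligned}
V^2&=1+4\Lambda^2p/N&&\text{on }[0,1],&\qquad VV'&\ge2\Lambda^2/N&&\text{on }[0,N],\\
V&\ge N^2/2&&\text{on }[1+1/N,3N],& V&=N^2&&\text{on }[2N,3N],\\
V^2&\ge\Lambda^2+m-p&&\text{on }[3N,m],& V(m)&=\Lambda.
\end{aligned}
\end{equation}
Then $V_0=V(0)=1$, so the profile has the prescribed value of $\Lambda$. As $N\to\infty$,
\begin{equation}\label{eqn:limits1}
d\to1,\qquad \int_0^m\frac{\dd p}{V^3}\to1,\qquad \int_{1+1/N}^m\frac{\dd p}{\sqrt{V^2-\Lambda^2}}\to0 .
\end{equation}
We show that for large $N$ the curve $\mathcal C$ contains a wave with $F=F_0$. If it does not, then $1<F<F_0$ on all of $\mathcal C$, by continuity. We will rule out each alternative in Lemma~\ref{lem:alt}. Below, $o(1)$ and $O(1)$ refer to $N\to\infty$ and are uniform on $\mathcal C$. By \eqref{eqn:ints}, \eqref{eqn:limits1} and \eqref{eqn:crest},
\[
g=F^{-2}+o(1),\qquad 2ga<\Lambda^2,\qquad a=O(1).
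\]

\emph{Alternative (i).} Lemma~\ref{lem:barrier} with $[p_0,p_1]=[0,N]$ and $B=\Lambda^2/N$, together with \eqref{eqn:Qb}, gives $Q\le Q_b+2\Lambda^2/N$ for $p\le2$. The part of the crest line with $p\ge1+1/N$ has length $o(1)$, by \eqref{eqn:limits1} and $s^2>V^2-\Lambda^2$. Hence on the crest line
\[
\int Q\,\dd y\le Q_b(1+a)+o(1).
\]
Let $\sigma=\sqrt{1-2Q_b}$ be the speed on the bed beneath the crest. On the crest line we have $s\le V$, and by \eqref{eqn:Qb} also $s\le\sigma+o(1)$ for $p\le1$. So $\int_0^m(V-s)\,\dd p\ge1-\sigma-o(1)$. Lemma~\ref{lem:force} now yields
\[
ga^2=2\int Q\,\dd y-2\int_0^m(V-s)\,\dd p\le(1-\sigma^2)(1+a)-2(1-\sigma)+o(1)\le\frac{a^2}{1+a}+o(1),
\]
where in the last step we maximized over $\sigma$. If $ga\ge\mu$, then $a$ is bounded away from zero, and we may divide by $a^2$ to get
\[
ga\le1-g+o(1)\le1-F_0^{-2}+o(1).
\]
For large $N$ this contradicts $ga\ge\mu$. Thus $ga<\mu<\Lambda^2/2$ on $\mathcal C$, and (i) fails.

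\emph{Alternative (ii).} Apply Lemma~\ref{lem:angle} with $[p_1,p_2]=[2N,3N]$ and $V_1=N^2$. The right side of \eqref{eqn:angle2} is at most $ga(d+a)=O(1)$, so $\theta_*=o(1)$. Since $ga<\mu$ and $\int_{p_*}^mV^{-3}\,\dd p=o(1)$, \eqref{eqn:angle1} gives $\theta_{\max}=o(1)$. So (ii) fails for large $N$.

\emph{Alternative (iii).} The integral in (iii) is at least $\int_0^1(4\Lambda^2p/N)^{-1/2}\,\dd p=\sqrt N/\Lambda$, while $d+a=O(1)$. So (iii) also fails for large $N$, contradicting Lemma~\ref{lem:alt}.
\end{proof}

\subsection{A jet above a thin bottom layer}

\begin{proof}[Proof of Theorem~\ref{thm:general-sharp}]
Fix $\delta\in(0,1)$ and set $E=4/\delta$. For a large real number $N$, let $m=N$ and $b_j=\delta N^{-2}+jN^{-5}$ for $j=0,1,2$. Choose a smooth nondecreasing function $V$ on $[0,N]$ such that
\begin{gather*}
V=1\ \text{ on }[0,b_0],\qquad V(b_1)=1+1/N,\qquad V(b_2)=N-1,\\
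VV'\ge4E\ \text{ on }[b_1,1],\qquad V=N\ \text{ on }[2,N].
\end{gather*}
This is possible for large $N$, since $N^2-(N-1)^2>8E$. The vorticity is nonnegative, $V_0=1$ and $K=N$. Below, $o(1)$ and $O(1)$ refer to $N\to\infty$ with $\delta$ fixed. We have $d=1+o(1)$ and
\begin{equation}\label{eqn:limits2}
\frac1{gF^2}=\int_0^N\frac{\dd p}{V^3}=\frac{1+\delta+o(1)}{N^2}.
\end{equation}
Since $F>1$, this gives $g\le N^2/(1+\delta+o(1))$ on $\mathcal C$.

\emph{Step 1: $ga<E$ on $\mathcal C$.} Consider a wave in $\mathcal C$ with $ga\le E$. For $p\le b_1$, \eqref{eqn:bern} gives $2Q\le(1+1/N)^2$. Lemma~\ref{lem:barrier} with $[p_0,p_1]=[b_1,1]$ and $B=2E$ then gives
\begin{equation}\label{eqn:slow}
2Q\le1+o(1)\qquad\text{for }p\le b_2 .
\end{equation}
Split the integral in \eqref{eqn:crestid} at $p=b_2$. For $p\le b_2$ we have $(V-s)^2\le V^2-s^2=2Q$. Since $h_p\ge H_p$, this part of the crest line has length $h(0,b_2)\le a+H(b_2)\le a+b_2$. For $p\ge b_2$ we have $s=(1+o(1))N$ and $V-s=2Q/(V+s)\le ga/s$. Therefore
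\[
ga^2\le(1+o(1))\Big(a+b_2+\frac{(ga)^2}{N^2}\Big).
\]
Multiplying by $g$ and using the upper bound on $g$, we find for large $N$ that
\[
\frac\delta{1+\delta}(ga)^2\le ga+\frac\delta{1+\delta}+o(1)\le ga+1 .
\]
This fails when $ga=E$, for then the left side exceeds $8/\delta$ while the right side is less than $5/\delta$. Since $ga$ is continuous on $\mathcal C$ and tends to zero as $t\to0$, we conclude that $ga<E$ on all of $\mathcal C$. In particular \eqref{eqn:slow} holds on all of $\mathcal C$.

\emph{Step 2: steep waves are fast.} Alternative (i) of Lemma~\ref{lem:alt} fails by Step~1. Alternative (iii) fails because its right side is infinite while $a$ is bounded on $\mathcal C$. So $\mathcal C$ contains a wave with $\theta_{\max}\ge\pi/2-1/N$. Apply Lemma~\ref{lem:angle} to this wave, with $[p_1,p_2]=[2,N]$ and $V_1=N$. From \eqref{eqn:angle1},
\begin{equation}\label{eqn:steep}
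\theta_*\ge\frac\pi2-\frac1N-(1+o(1))\frac g{2N^2}.
\end{equation}
By \eqref{eqn:normal}, the part of $\N$ with $p\ge b_2$ has vertical extent $O(1)$, and $Q\le E$ on it. On the rest of $\N$ we use \eqref{eqn:slow}. Thus \eqref{eqn:angle2} gives
\begin{equation}\label{eqn:final}
N(N-2)\big(1-\cos\theta_*-o(1)\big)\le\frac{1+o(1)}2\,\eta_\N-\frac g2\eta_\N^2+O(1)\le\frac{1+o(1)}{8g}+O(1).
\end{equation}
Since $g\le N^2$, \eqref{eqn:steep} shows that $\theta_*\ge1$ for large $N$, and then \eqref{eqn:final} shows that $g=O(N^{-2})$. Returning to \eqref{eqn:steep} we get $\theta_*=\pi/2-o(1)$, and returning to \eqref{eqn:final} we get $8gN^2\le1+o(1)$. By \eqref{eqn:limits2},
\[
F^2\ge\frac{8-o(1)}{1+\delta}\,K^4 .
\]
As $\delta$ can be taken arbitrarily small, the theorem follows.
\end{proof}

\section{Amplitude and large-amplitude waves}\label{sec:cons}

\begin{corollary}[Bound on the amplitude]\label{cor:amp}
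Every solitary wave of elevation satisfying \eqref{eqn:hyp} has $\max\eta<(4M-2)\Lambda^2d$. If $\Lambda<\sqrt2$, then also
\begin{equation}\label{eqn:amp}
\frac{\max\eta}d<\frac{\Lambda^2}{2-\Lambda^2},
\end{equation}
and for no such $\Lambda$ can the right side be decreased. For $\Lambda\ge\sqrt2$ the ratio $\max\eta/d$ can be arbitrarily large.
\end{corollary}

\begin{proof}
The first bound follows from \eqref{eqn:crest} and \eqref{eqn:general}. Waves of elevation have $F>1$ \cite{W15}, so \eqref{eqn:crest} and \eqref{eqn:starr} give $2a<\Lambda^2(d+a)$, which is \eqref{eqn:amp}. The waves with $F=F_0$ on the profiles \eqref{eqn:profile1} have $V_0=1$, $d=1+o(1)$ and $g=F_0^{-2}+o(1)$. By \eqref{eqn:starr} they satisfy $a/d\ge F_0^2-1-o(1)$. It remains to let $F_0^2$ increase to $2/(2-\Lambda^2)$, or to infinity if $\Lambda\ge\sqrt2$.
\end{proof}

In particular $\max\eta<d$ when the vorticity is nonpositive, improving the bound $2d$ of \cite{W15}.

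The continua of solitary waves in \cite{W13,CWW} consist of waves of elevation whose shear flows satisfy $c-U=FU^*$ for a fixed, suitably normalized, positive function $U^*$. In \cite[Section~6]{W15}, the possibility that $F\to\infty$ along such a continuum was excluded when $\Lambda<2/\sqrt3$. It can now be excluded in all cases.

\begin{corollary}[Large-amplitude waves]
For every $U^*$, the Froude number and the amplitude are bounded along these continua, with
\[
1<F<2\sqrt2\,\Big(\frac{\max U^*}{\min U^*}\Big)^2 .
\]
\end{corollary}

\begin{proof}
The numbers $\Lambda$, $M$ and $K$ depend only on $U^*$. Apply Theorem~\ref{thm:general} and Corollary~\ref{cor:amp}.
\end{proof}

\section{The case of constant vorticity}\label{sec:const}

The shear flows in Section~\ref{sec:sharp} are far from linear. For linear ones, Theorem~\ref{thm:Lambda} combines with a theorem of Lokharu \cite[Theorem~1.1]{Lokharu} to give an absolute bound. In our notation his theorem states the following. Suppose that the vorticity is a H\"older continuous function of $p$, that $V(p)>V(0)$ for $p>0$, and that $V'(0)>0$. Then every nontrivial solitary wave with $\sup u<c$ and $h\in C^{2+\alpha}(\overline\Omega)$ satisfies
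\begin{equation}\label{eqn:lokharu}
V_0^2<2g(d_0-d),\qquad\text{where }d_0=\int_0^m\frac{\dd p}{\sqrt{V^2-V_0^2}} .
\end{equation}

\begin{corollary}[Constant vorticity]
Consider a nontrivial solitary wave satisfying \eqref{eqn:hyp}, with $h\in C^{2+\alpha}(\overline\Omega)$ and constant vorticity $\omega$. Then $F<\sqrt2$ if $\omega\le0$, and $F<\sqrt5$ if $\omega>0$.
\end{corollary}

\begin{proof}
If $\omega\le0$ then $\Lambda=1$, and Theorem~\ref{thm:Lambda} applies. Let $\omega>0$. If $\Lambda\le5/4$, Theorem~\ref{thm:Lambda} gives $F^2<32/7<5$. Otherwise we use $V^2=V_0^2+2\omega p$ and $\omega d=(\Lambda-1)V_0$ to compute $F^2=\Lambda V_0^2/(gd)$ and $d_0^2=d^2(\Lambda+1)/(\Lambda-1)$. Then \eqref{eqn:lokharu} becomes
\[
F^2<2\Lambda\bigg(\sqrt{\frac{\Lambda+1}{\Lambda-1}}-1\bigg).
\]
The right side is at most $5$ exactly when $12\Lambda^2+5\Lambda\ge25$, that is, when $\Lambda\ge5/4$.
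\end{proof}

We do not claim that these two constants are optimal for constant vorticity.

\begin{thebibliography}{99}
\small

\bibitem{AW} A.~Akers and S.~Walsh, Solitary water waves with discontinuous vorticity, arXiv:1709.09918.

\bibitem{AT} C.~J. Amick and J.~F. Toland, On solitary water-waves of finite amplitude, \emph{Arch. Rational Mech. Anal.} 76 (1981), 9--95.

\bibitem{BN} H.~Berestycki and L.~Nirenberg, On the method of moving planes and the sliding method, \emph{Bol. Soc. Brasil. Mat.} 22 (1991), 1--37.

\bibitem{CWW} R.~M. Chen, S.~Walsh and M.~H. Wheeler, Existence and qualitative theory for stratified solitary water waves, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 35 (2018), 517--576.

\bibitem{CWZ} J.~Chu, Z.~Wang and Y.~Zhang, Large-amplitude steady solitary water waves with general vorticity, arXiv:2603.19699.

\bibitem{CS} A.~Constantin and W.~Strauss, Periodic traveling gravity water waves with discontinuous vorticity, \emph{Arch. Ration. Mech. Anal.} 202 (2011), 133--175.

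\bibitem{CrS} W.~Craig and P.~Sternberg, Symmetry of solitary waves, \emph{Comm. Partial Differential Equations} 13 (1988), 603--633.

\bibitem{Genoud} F.~Genoud, Extrema of the dynamic pressure in a solitary wave, arXiv:1612.07918.

\bibitem{GT} D.~Gilbarg and N.~S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, Springer, 2001.

\bibitem{HN} F.~Hamel and N.~Nadirashvili, Shear flows of an ideal fluid and elliptic equations in unbounded domains, \emph{Comm. Pure Appl. Math.} 70 (2017), 590--608.

\bibitem{HW} S.~V. Haziot and M.~H. Wheeler, Large-amplitude steady solitary water waves with constant vorticity, arXiv:2110.04901.

\bibitem{Hur} V.~M. Hur, Symmetry of solitary water waves with vorticity, \emph{Math. Res. Lett.} 15 (2008), 491--509.

\bibitem{KP} G.~Keady and W.~G. Pritchard, Bounds for surface solitary waves, \emph{Proc. Cambridge Philos. Soc.} 76 (1974), 345--358.

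\bibitem{KKL} V.~Kozlov, N.~Kuznetsov and E.~Lokharu, On bounds and non-existence in the problem of steady waves with vorticity, \emph{J. Fluid Mech.} 765 (2015), R1.

\bibitem{KLW} V.~Kozlov, E.~Lokharu and M.~H. Wheeler, Nonexistence of subcritical solitary waves, \emph{Arch. Ration. Mech. Anal.} 241 (2021), 535--552.

\bibitem{Lokharu} E.~Lokharu, Nonexistence of steady waves with negative vorticity, \emph{J. Math. Fluid Mech.} 23 (2021); arXiv:2005.08666.

\bibitem{LW} E.~Lokharu and J.~Weber, An improved upper bound for the Froude number of irrotational solitary water waves, arXiv:2502.18181.

\bibitem{LHF} M.~S. Longuet-Higgins and J.~D. Fenton, On the mass, momentum, energy and circulation of a solitary wave.~II, \emph{Proc. Roy. Soc. London Ser. A} 340 (1974), 471--493.

\bibitem{McLeod} J.~B. McLeod, The Froude number for solitary waves, \emph{Proc. Roy. Soc. Edinburgh Sect. A} 97 (1984), 193--197.

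\bibitem{Starr} V.~P. Starr, Momentum and energy integrals for gravity waves of finite height, \emph{J. Mar. Res.} 6 (1947), 175--193.

\bibitem{Varvaruca} E.~Varvaruca, On the existence of extreme waves and the Stokes conjecture with vorticity, \emph{J. Differential Equations} 246 (2009), 4043--4076.

\bibitem{W13} M.~H. Wheeler, Large-amplitude solitary water waves with vorticity, \emph{SIAM J. Math. Anal.} 45 (2013), 2937--2994.

\bibitem{W15} M.~H. Wheeler, The Froude number for solitary water waves with vorticity, \emph{J. Fluid Mech.} 768 (2015), 91--112; arXiv:1405.1083.

\end{thebibliography}

\end{document}
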